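\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\allowdisplaybreaks[4]

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathbf E}
\newcommand{\g}{\mathfrak g}
\newcommand{\FN}{\mathrm{FN}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\ad}{ad}

\title[Hereditary operators of companion form]{Classification of hereditary operators of infinite companion form and of the operators compatible with them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify hereditary operators of infinite companion form. This class contains the full-fledged recursion operator $\R_1$ of the four-dimensional Mart\'inez Alonso--Shabat and universal hierarchy equations, whose heredity was recently proved by Voj\v c\'ak. We allow any number of independent variables and arbitrary matrix differential operators in the first column. Up to formal changes of variables, the hereditary operators correspond bijectively to isomorphism classes of local Lie brackets that depend polynomially on a parameter; in the scalar case these are polynomial families of Jacobi structures. When the corner entry involves only the first field, the normal form is smooth and global, and the compatible operators are described by the second cohomology of the Lie bracket. For $\R_1$ we find all compatible operators explicitly and show that each is tangent to a formal hereditary deformation. Those that also commute with $\R_1$ are exactly the polynomials in $\R_1$ with coefficients depending on $y,z,t$, and they are all hereditary and pairwise compatible.
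\end{abstract}

\maketitle

\section{Introduction}

Recursion operators \cite{Olv} produce hierarchies of symmetries of differential equations. The usual way to prove that such a hierarchy is commutative is to show that the operator is hereditary \cite{Fuc}, that is, that its Nijenhuis torsion
\[
N_\R(P,S)=\{\R P,\R S\}-\R\bigl(\{\R P,S\}+\{P,\R S\}-\R\{P,S\}\bigr)
\]
vanishes. The Fr\"olicher--Nijenhuis bracket $[\R,\T]_\FN$ is the coefficient of $\varepsilon$ in $N_{\R+\varepsilon\T}$. We call $\T$ \emph{compatible} with $\R$ if this bracket is zero, whether or not $\T$ is hereditary. For these notions in the geometry of differential equations see \cite{KK}, and for multidimensional examples see \cite{KM}.

Jahnov\'a and Voj\v c\'ak \cite{JV} introduced full-fledged recursion operators, which are infinite matrices acting on all components of a nonlocal symmetry. Voj\v c\'ak \cite{Voj} constructed them for the four-dimensional Mart\'inez Alonso--Shabat equation (4D MAS) and the four-dimensional universal hierarchy equation (4D UHE),
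\begin{equation}\label{eqs}
u_{ty}=u_zu_{xy}-u_yu_{xz},\qquad u_{yz}=u_{tt}-u_zu_{tx}+u_tu_{xz}.
\end{equation}
Both equations lead to the same operator
\begin{equation}\label{R1}
(\R_1P)_j=q_{j,x}p_0+p_{j+1},\qquad j\ge0,
\end{equation}
where $q_0=u$ and $q_1,q_2,\dots$ are nonlocal variables. The main result of \cite[Propositions 3--6]{Voj} states that $\R_1$, $t\R_1+z$ and $y\R_1^2+t\R_1+z$ are hereditary and that the last two are compatible with $\R_1$. The proofs do not use the covering equations.

It is also observed in \cite{Voj} that \eqref{R1} is an infinite version of the first companion form of Bolsinov, Konyaev and Matveev \cite{BKM}, and the question is raised whether their theory extends to this setting. In finite dimension, \cite{BKM} shows that analytic $\mathfrak{gl}$-regular Nijenhuis operators can be put in companion form and characterizes the Nijenhuis companion matrices by a system of PDEs. Finite block companion matrices of operators were studied by Ma \cite{Ma} under a linearity assumption on the entries.

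The aim of this paper is to solve the two classification problems behind these examples. First, we determine all hereditary operators
\begin{equation}\label{comp}
(\R P)_j=F_j(p_0)+p_{j+1},\qquad j\ge0,
\end{equation}
where the $F_j$ are matrix operators in total derivatives. We give a criterion for heredity (Proposition~\ref{p:crit}) and normal forms with a complete invariant (Propositions~\ref{p:smooth}--\ref{p:scalar}). Second, we determine all operators compatible with $\R_1$ (Propositions~\ref{p:H}--\ref{p:comm}). The cited results of \cite{Voj} are special cases of Proposition~\ref{p:comm}.

That a recursion operator acts as multiplication by a spectral parameter, after a loop group factorization, is a familiar idea in the theory of self-dual equations \cite{MW}, and our normal forms are built on it. The generating series $x-\sum q_j\lambda^{-j-1}$ comes from the universal hierarchy \cite{MAS}. The new point is the converse: the Lie algebra is forced by heredity, and it controls both equivalence and compatibility.

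\section{Coverings and companion operators}

\subsection{Forms and operators}
Let $\mathbf x\in\mathbb R^n$ be the independent variables and let $q_j=(q_j^1,\dots,q_j^m)$, $j\ge0$, be the dependent ones. Denote by $\A$ the algebra of smooth functions of $\mathbf x$ and of finitely many jet variables $q^a_{j,\sigma}$, and put $\g=C^\infty(\mathbb R^n)^m$. No covering equations are imposed, so all identities below are identities on the free jet space. We write sequences $P=[p_0,p_1,\dots]$, $p_j\in\A^m$, as series
\[
P=\sum_{j\ge0}p_j\lambda^{-j-1},\qquad\text{and likewise}\qquad q=\sum_{j\ge0}q_j\lambda^{-j-1}.
\]
The evolutionary field of $P$ is $\E_P$, and $\{P,S\}=\E_P(S)-\E_S(P)$.

A \emph{$k$-form} is a finite $\A$-linear combination of wedge products of $k$ of the $dq^a_{j,\sigma}$, where $dq^a_{j,\sigma}(P)=D_\sigma p_j^a$. The differential $d$ acts on the jet variables and treats $\mathbf x$ as a parameter. Since a form involves finitely many variables, the Poincar\'e lemma holds. Forms may take values in $\A^m$ or in multidifferential operators on $\A^m$; then $d$ and $\E_P$ act on coefficients. An \emph{operator} is a map $P\mapsto\T P$ whose components $(\T P)_j$ are $1$-forms. In other words, it is a matrix of total differential operators with finitely many nonzero entries in each row.

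A \emph{Laurent form} is a series $\omega=\sum_{k\le N}\omega_k\lambda^k$ of forms. It is evaluated on sequences coefficient by coefficient. We write $\omega_+$ for its polynomial part and $\omega_-=\omega-\omega_+$. The word \emph{polynomial} always refers to $\lambda$.

Besides this \emph{smooth} setting we use a \emph{formal} one. There functions, forms and operators are infinite sums of terms whose coefficients are homogeneous polynomials in the jet variables over $C^\infty(\mathbb R^n)$. The \emph{degree} is the degree of these polynomials. All finiteness conditions, including being polynomial or Laurent, are imposed in each degree separately. Taylor expansion at $q=0$ turns smooth objects into formal ones. A \emph{formal change of variables} is an invertible substitution $q_j\mapsto r_j$ by formal functions without terms of degree zero. A substitution is invertible as soon as its linear part is, by the usual iteration.

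\subsection{The resolvent form}
Let $\R$ be the companion operator \eqref{comp}, and put $F=\sum F_j\lambda^{-j-1}$. Then $\R P=\lambda P-(1-F)p_0$. The Laurent $1$-form
\[
\theta=(1-F)^{-1}dq=\sum_{j\ge0}\theta_j\lambda^{-j-1}
\]
therefore satisfies
\begin{equation}\label{res}
\lambda\theta-\theta\circ\R=\theta_0=dq_0,\qquad \theta_j=\theta_0\circ\R^j.
\end{equation}
The map $P\mapsto\theta(P)$ is invertible and triangular. Hence every $\A^m$-valued $1$-form is uniquely a finite sum $\sum a_k\theta_k$, where the $a_k$ are matrix differential operators.

Throughout we write $V=\theta(P)$, $W=\theta(S)$ and $V_i=\theta(P_i)$. For an operator-valued $1$-form $\alpha$ and a skew bidifferential operator $\gamma$ we put
\[
(\alpha\wedge\theta)(P,S)=\alpha(P)W-\alpha(S)V,\qquad \theta^*\gamma(P,S)=\gamma(V,W).
\]

\begin{lemma}\label{l:sep}
Let $\omega,\alpha,\gamma,\mu,\nu,\rho$ be polynomial.
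\begin{enumerate}
\item[(a)] If $\omega+\alpha\wedge\theta+\theta^*\gamma=0$ for a $2$-form $\omega$, then $\omega$, $\alpha$, $\gamma$ vanish.
\item[(b)] Let $\omega$ be a $3$-form, $\mu$ an operator-valued $2$-form, $\nu$ a $1$-form with values in skew bidifferential operators, and $\rho$ a tridifferential operator. If
\[
\omega(P_1,P_2,P_3)+\cyc\bigl(\mu(P_1,P_2)V_3+\nu(P_1)(V_2,V_3)\bigr)+\rho(V_1,V_2,V_3)=0
\]
identically, then $\omega$, $\mu$, $\nu$, $\rho$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
A polynomial form involves finitely many $dq_j$. So for large $N$ all the given forms vanish whenever one argument is $O(\lambda^{-N})$. We may choose $P_i=O(\lambda^{-N})$ with $V_i=v_i\lambda^{-N}$, where $v_i\in\g$ is arbitrary. In (b), doing so for all three arguments gives $\rho=0$. Doing so for $P_2,P_3$ then gives $\nu=0$, doing so for $P_3$ gives $\mu=0$, and $\omega=0$ follows. Part (a) is the same. In the formal setting we argue modulo terms above a fixed degree.
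\end{proof}

For any operator $\R$, define $\Delta$ on Laurent $1$-forms and $2$-forms by
\begin{align*}
\Delta\eta(P)&=\lambda\eta(P)-\eta(\R P),\\
\Delta\Omega(P,S)&=\lambda^2\Omega(P,S)-\lambda\Omega(\R P,S)-\lambda\Omega(P,\R S)+\Omega(\R P,\R S).
\end{align*}
This map respects wedge products, commutes with total derivatives and preserves polynomial forms. It is bijective, because its leading term is a power of $\lambda$. For a companion operator, \eqref{res} says that $\Delta\theta=\theta_0$.

\begin{lemma}\label{l:tor}
\begin{enumerate}
\item[(a)] For any operator $\R$ and Laurent $1$-form $\eta$, with $\beta=\Delta\eta$,
\begin{equation}\label{star}
\eta\circ N_\R=-\Delta d\eta+\lambda\,d\beta+d(\beta\circ\R)-d\beta(\R\,\cdot,\cdot)-d\beta(\cdot,\R\,\cdot).
\end{equation}
\item[(b)] Let $\R$ be a smooth companion operator. Then $\Delta\eta$ is polynomial if and only if $\eta=\beta+a\theta$ for a polynomial $1$-form $\beta$ and a polynomial differential operator $a$. Likewise, $\Delta\Omega$ is polynomial if and only if $\Omega=\omega+\alpha\wedge\theta+\theta^*\gamma$ with polynomial $\omega,\alpha,\gamma$.
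\end{enumerate}
\end{lemma}

\begin{proof}
The formula $d\eta(P,S)=\E_P\eta(S)-\E_S\eta(P)-\eta(\{P,S\})$ gives
\[
\eta\circ N_\R=-d\eta(\R\,\cdot,\R\,\cdot)+d(\eta\circ\R)(\R\,\cdot,\cdot)+d(\eta\circ\R)(\cdot,\R\,\cdot)-d(\eta\circ\R^2).
\]
Substituting $\eta\circ\R=\lambda\eta-\beta$ and $\eta\circ\R^2=\lambda^2\eta-\lambda\beta-\beta\circ\R$ proves (a).

In (b), the `if' parts follow from $\Delta\theta=\theta_0$. Since $\theta_{j+1}=\lambda\theta_j-\Delta\theta_j$, induction shows that every polynomial $1$-form equals $\Delta\beta+a\theta_0=\Delta(\beta+a\theta)$ with polynomial $\beta$ and $a$. This settles the case of $1$-forms. The components of a polynomial $2$-form are sums of wedge products of polynomial $1$-forms, so the second case follows.
\end{proof}

\section{Computation of the Nijenhuis torsion}

For a companion operator there are unique bidifferential operators $B_k$ such that
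\[
\E_P(F_0)(w)=\sum_kB_k(\theta_k(P),w).
\]
Put $B=\sum B_k\lambda^k$. It is polynomial, and it depends on the whole operator $\R$ only through $F_0$ and finitely many $\theta_k$ (in each degree, in the formal setting).

\begin{proposition}\label{p:crit}
A smooth or formal companion operator is hereditary if and only if
\begin{equation}\label{str}
d\theta+\alpha\wedge\theta+\theta^*c=0
\end{equation}
for some polynomial operator-valued $1$-form $\alpha$ and some polynomial skew bidifferential operator $c$. In that case
\begin{equation}\label{ac}
\alpha(P)=B(V,\cdot)_+,\qquad c(v,w)=B(w,v)-B(v,w),
\end{equation}
the operator $c$ satisfies the Jacobi identity, and
\begin{equation}\label{flat}
d\alpha+\alpha\wedge\alpha=0,\qquad
\E_P(c)+\alpha(P)c-c(\alpha(P)\,\cdot,\cdot)-c(\cdot,\alpha(P)\,\cdot)=0.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{star} with $\eta=\theta$ and $\beta=dq_0$,
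\begin{equation}\label{tor}
\theta\circ N_\R=d\theta_1-\Delta d\theta.
\end{equation}
If \eqref{str} holds, the right-hand side is polynomial. The left-hand side contains only negative powers of $\lambda$, so $N_\R=0$.

Conversely, put $\Gamma(P)=B(V,\cdot)_-=\sum\Gamma_j(P)\lambda^{-j-1}$. Then $\Gamma_0=dF_0$ and $\Gamma_j=\Gamma_0\circ\R^j$, so $\Delta\Gamma=dF_0$. Since $\theta_1=dq_1+F_0\,dq_0$, we get $d\theta_1=dF_0\wedge\theta_0=\Delta(\Gamma\wedge\theta)$. With $\alpha$ and $c$ defined by \eqref{ac} we have $\Gamma\wedge\theta=-\alpha\wedge\theta-\theta^*c$. Thus \eqref{tor} becomes
\[
\theta\circ N_\R=-\Delta(d\theta+\alpha\wedge\theta+\theta^*c),
\]
and heredity implies \eqref{str}. By Lemma~\ref{l:sep}(a), no other $\alpha$ and $c$ satisfy \eqref{str}.

Finally, denote the left-hand sides in \eqref{flat} by $\mu$ and $\nu(P)$. Applying $d+\alpha\wedge$ to \eqref{str}, and using \eqref{str} again, we obtain
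\[
\cyc\bigl(\mu(P_1,P_2)V_3+\nu(P_1)(V_2,V_3)-c(c(V_1,V_2),V_3)\bigr)=0.
\]
Lemma~\ref{l:sep}(b) gives \eqref{flat} and the Jacobi identity.
\end{proof}

A \emph{polynomial bracket} is a skew bidifferential operator on $\g$, with coefficients in $C^\infty(\mathbb R^n)[\lambda]$, that satisfies the Jacobi identity. By Proposition~\ref{p:crit}, every hereditary companion operator defines a polynomial bracket
\[
c_\R=c|_{q=0}.
\]
Two polynomial brackets $c,c'$ are \emph{isomorphic} if $c'(av,aw)=a\,c(v,w)$ for a matrix differential operator $a$ with coefficients in $C^\infty(\mathbb R^n)[\lambda]$ that has an inverse of the same kind. For a polynomial bracket $c$ put
\[
\ad\xi=c(\xi,\cdot),\qquad \Psi_\xi=\sum_{k\ge0}\frac{(-\ad\xi)^k}{(k+1)!},
\]
so that $\Psi_\xi\,d\xi=e^{-\xi}de^{\xi}$ is the usual Maurer--Cartan form. We need the following form of the nonabelian Poincar\'e lemma.

\begin{lemma}\label{l:MC}
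Let $c$ be a polynomial bracket. The formal Laurent solutions of $d\vartheta+\vartheta^*c=0$ are exactly the forms $\Psi_\xi\,d\xi$ with $\xi$ Laurent and $\xi|_{q=0}=0$. If $c$ does not depend on $\lambda$, the smooth solutions $\vartheta=O(\lambda^{-1})$ are exactly the forms $\Psi_\xi\,d\xi$ with $\xi=O(\lambda^{-1})$.
\end{lemma}

\begin{proof}
These forms are solutions by the Maurer--Cartan equation. Conversely, let $\vartheta$ be a solution, and put $\vartheta'=\Psi_\xi\,d\xi$ and $\rho=\vartheta-\vartheta'$. Then
\[
d\rho(P,S)=-c(\rho(P),\vartheta(S))-c(\vartheta'(P),\rho(S)).
\]
In the formal case, if $\rho$ has degree at least $k$, then so does $d\rho$. Hence the part of $\rho$ of degree $k$ is closed. In the smooth case, if $\rho=O(\lambda^{-k})$, then $d\rho=O(\lambda^{-k-1})$, so the leading term of $\rho$ is closed. In both cases write this leading part as $d\zeta$. Replacing $\xi$ by $\xi+\zeta$ raises $k$ by one. Starting from $\xi=0$, the process converges.
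\end{proof}

A change of variables is called \emph{triangular} if $r_0=q_0$ and $r_j=q_j+\varphi_j$, where $\varphi_j\in\A^m$ depends only on $\mathbf x$ and the jets of $q_0,\dots,q_{j-1}$. Such changes form a group. For a bracket $c$ independent of $\lambda$, let $\R_c$ be the companion operator with
\begin{equation}\label{Rc}
F=1-\Psi_q^{-1}=-\tfrac12\ad q-\tfrac1{12}(\ad q)^2+\cdots.
\end{equation}
The coefficients of its entries are differential polynomials.

\begin{proposition}\label{p:smooth}
Let $\R$ be a smooth companion operator in which $F_0$ depends only on $\mathbf x$ and the jets of $q_0$. Then $\R$ is hereditary if and only if a triangular change of variables transforms it into $\R_c$ for some $\lambda$-independent bracket $c$. The bracket $c$ is unique, and $d\theta+\theta^*c=0$.
\end{proposition}

\begin{proof}
The resolvent form of $\R_c$ is $\Psi_q\,dq$, so $\R_c$ is hereditary by Lemma~\ref{l:MC} and Proposition~\ref{p:crit}.

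Let $\R$ be hereditary. By assumption $B=B_0$. So \eqref{ac} shows that $\alpha=0$ and that $c$ does not depend on $\lambda$, and \eqref{flat} gives $dc=0$. By Lemma~\ref{l:MC}, $\theta=\Psi_r\,dr$ for some $r=\sum r_j\lambda^{-j-1}$, and we may take $r_0=q_0$. Now $\theta_j-dq_j$ is a combination of the $dq_{k,\sigma}$ with $k<j$, and $\theta_j-dr_j$ is a combination of the $D_\sigma dr_k$ with $k<j$. By induction, $r_j-q_j$ depends only on $\mathbf x$ and the jets of $q_0,\dots,q_{j-1}$. In the variables $r$, relation \eqref{res} says that $\R=\R_c$.

A triangular change preserves $\theta_0$. It therefore preserves $\theta$ and $c$, which proves uniqueness.
\end{proof}

We now remove the assumption on $F_0$.

\begin{proposition}\label{p:formal}
The map $\R\mapsto c_\R$ induces a bijection between formal hereditary companion operators, up to formal changes of variables, and polynomial brackets, up to isomorphism.
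\end{proposition}

\begin{proof}
\emph{Every bracket occurs.} Given $c$, factor $\Psi_q=aM$, where $a$ is polynomial, $M=1+O(\lambda^{-1})$, and both equal $1$ at $q=0$. This is possible and unique: in degree $k$ the equation reads $a_k+M_k=(\Psi_q)_k-\sum_{0<i<k}a_iM_{k-i}$. Let $\R_c$ be the companion operator with $F=1-M^{-1}$. For $c$ independent of $\lambda$ this is \eqref{Rc}. Since $a\theta=\Psi_q\,dq$ solves the Maurer--Cartan equation, \eqref{str} holds with the form $a^{-1}da$ and the operator $a^{-1}c(a\,\cdot,a\,\cdot)$. So $\R_c$ is hereditary and $c_{\R_c}=c$. By \eqref{res},
\begin{equation}\label{char}
(\Psi_q\R_cP)_-=(\lambda\Psi_qP)_-.
\end{equation}
This relation determines $\R_c$, because $P\mapsto(\Psi_qP)_-$ is the identity in degree zero and hence invertible.

\emph{Equivalent operators have isomorphic brackets.} Suppose that $\R$ also has companion form in variables $q'$, with data $\theta',\alpha',c'$. Write $dq_0'=\sum a_k\theta_k$ and $a=\sum a_k\lambda^k$. Then \eqref{res} gives $\theta'=(a\theta)_-$. In the same way $\theta=(a'\theta')_-$ for a polynomial $a'$, and so $a'a=aa'=1$. Substitute $\theta'=a\theta-(a\theta)_+$ into the equation \eqref{str} for $\theta'$, and eliminate $d\theta$ by \eqref{str}. The result has the shape considered in Lemma~\ref{l:sep}(a), with $\gamma=c'(a\,\cdot,a\,\cdot)-ac$. Thus $\gamma=0$. Setting $q=0$ gives the required isomorphism.

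\emph{The bracket determines the operator.} Let $\R$ be hereditary, with data $\theta,\alpha,c$. Let $a_0$ be an isomorphism from $c_\R$ to a polynomial bracket $\bar c$. We show that $\R$ is equivalent to $\R_{\bar c}$.

There is a polynomial operator $a$ with $da=a\alpha$ and $a|_{q=0}=a_0$. Indeed, for any $a$ the form $\rho=da-a\alpha$ satisfies $d\rho=-\rho\wedge\alpha$ by \eqref{flat}. So the part of $\rho$ of lowest degree is closed, and it is removed by correcting $a$ in the next degree. This $a$ is invertible because $a_0$ is.

By the second identity in \eqref{flat}, $a\,c(a^{-1}\cdot,a^{-1}\cdot)$ does not depend on the jet variables, so it equals $\bar c$. Hence $\vartheta=a\theta$ satisfies $d\vartheta+\vartheta^*\bar c=0$. By Lemma~\ref{l:MC}, $\vartheta=e^{-\xi}de^\xi$, where the exponentials refer to $\bar c$. Using the Campbell--Hausdorff formula degree by degree, factor $e^\xi=e^re^s$, where $r=r_-$, $s=s_+$, and both vanish at $q=0$. Then $\vartheta=e^{-\ad s}\Psi_r\,dr+\Psi_s\,ds$, and therefore
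\begin{equation}\label{rb}
(\Psi_r\,dr)_-=(b\theta)_-,\qquad b=e^{\ad s}a.
\end{equation}
At $q=0$ this reads $dr=(a_0\theta)_-$. The map $V\mapsto(a_0V)_-$ has inverse $V\mapsto(a_0^{-1}V)_-$, so $q\mapsto r$ is a formal change of variables. Since $b$ is polynomial, \eqref{res} and \eqref{rb} give
\[
\bigl(\Psi_r\,dr(\R P)\bigr)_-=\bigl(b(\lambda V-p_0)\bigr)_-=\bigl(\lambda\Psi_r\,dr(P)\bigr)_-.
\]
This is \eqref{char} in the variables $r$.
\end{proof}

\begin{remark}\label{r:formal}
In this generality the normal form cannot be smooth. Take $m=1$ and $1-F=\exp(-(\lambda^2q)_-)$. Since $dq\wedge\theta=0$, equation \eqref{str} holds with $c=0$ and $\alpha=\lambda\,dq_0+dq_1$. So $\R$ is hereditary and formally equivalent to the shift $p_j\mapsto p_{j+1}$. A smooth equivalence would give a nonzero polynomial $a$ with $(a\theta)_-$ closed. Lemma~\ref{l:sep}(a) would then force $da=a\alpha$, which is impossible in the highest power of $\lambda$.
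\end{remark}

For $m=1$ we can use Kirillov's theorem \cite{Kir}. It states that the bidifferential Lie brackets on $C^\infty(\mathbb R^n)$ are exactly the brackets
\[
c(v,w)=\Lambda(dv,dw)+vX(w)-wX(v),
\]
where $(\Lambda,X)$ is a Jacobi structure, that is, a bivector and a vector field with $[\Lambda,\Lambda]=2X\wedge\Lambda$ and $[X,\Lambda]=0$.

\begin{proposition}\label{p:scalar}
Let $m=1$.
\begin{enumerate}
\item[(a)] The formal classes of hereditary companion operators correspond bijectively to Jacobi structures $(\Lambda(\lambda),X(\lambda))$ polynomial in $\lambda$, up to the conformal changes $c\mapsto a^{-1}c(a\,\cdot,a\,\cdot)$ by nowhere vanishing functions $a(\mathbf x)$.
\item[(b)] Let all $F_j$ be functions in $\A$, and let $F_0$ depend only on $\mathbf x$ and the jets of $q_0$. Then $\R$ is hereditary if and only if a triangular change transforms it into
\begin{equation}\label{RX}
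p_j\mapsto X(q_j)\,p_0+p_{j+1}
\end{equation}
for some vector field $X$ on $\mathbb R^n$, acting by total derivatives. The field $X$ is unique.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Apply Kirillov's theorem for each real $\lambda$ and use Proposition~\ref{p:formal}. For scalar operators, the total order in $\lambda$ and the derivatives is additive under composition on a dense open set. So an invertible polynomial operator is multiplication by a function.

(b) For \eqref{RX} we have $\theta=dq/(1-X(q))$ and $d\theta=X(\theta)\wedge\theta$. So \eqref{RX} is hereditary, with bracket $vX(w)-wX(v)$. Conversely, if $F_0$ is a function, then $B(v,w)=B(v,1)w$. By \eqref{ac}, $c(v,w)=v\,c(1,w)-w\,c(1,v)$, which means $\Lambda=0$. By Proposition~\ref{p:smooth}, both $\R$ and \eqref{RX} are then transformed into the same $\R_c$, and $X$ is determined by $c$.
\end{proof}

Near a point where $X\ne0$ we may choose coordinates with $X=\partial_x$. So, near such a point, $\R_1$ is the only normal form in the class (b).

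\begin{remark}
The operators of Proposition~\ref{p:smooth} are full-fledged recursion operators, by the standard argument of \cite{Fuc}. Let $\partial_1,\dots,\partial_4$ be total derivatives along constant vector fields, possibly equal or zero, in whose directions $\R$ has no explicit dependence on $\mathbf x$. Consider the system
\begin{equation}\label{cov}
\partial_1q=\R\,\partial_3q,\qquad \partial_2q=\R\,\partial_4q.
\end{equation}
The linearization of the first equation is $\ell(P)=\partial_1P-\R\,\partial_3P-\E_P(\R)\,\partial_3q$. On the system,
\[
\ell(\R P)-\R\,\ell(P)=N_\R(\partial_3q,P)=0,
\]
and the second equation is treated in the same way. So $\R$ maps symmetries of \eqref{cov} to symmetries.

By \eqref{tor}, $d\theta_1=-\theta_0^*c$. Evaluating this on $\partial_3q,\partial_4q$ shows that $u=q_0$ satisfies the self-dual Yang--Mills equation
\[
\partial_1\partial_4u-\partial_2\partial_3u=c(\partial_3u,\partial_4u).
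\]
For $\R=\R_1$, the choices $(\partial_1,\dots,\partial_4)=(D_t,0,D_z,D_y)$ and $(D_y,D_t,D_t,D_z)$ give the two equations \eqref{eqs}, and \eqref{cov} gives the coverings used in \cite{Voj}.
\end{remark}

\section{The Fr\"olicher--Nijenhuis bracket}

In this section everything is smooth, and $\R$ is a hereditary operator as in Proposition~\ref{p:smooth}. We write $[v,w]=c(v,w)$, so that $d\theta(P,S)=-[V,W]$. The Chevalley--Eilenberg differential of $\g$ is
\begin{align*}
\delta a(v,w)&=[av,w]+[v,aw]-a[v,w],\\
\delta\gamma(v_1,v_2,v_3)&=\cyc\bigl([v_1,\gamma(v_2,v_3)]-\gamma([v_1,v_2],v_3)\bigr).
\end{align*}
Let $H^2(\g)$ be its second cohomology, computed with multidifferential cochains of finite order.

On Laurent forms put $\nabla=d+(\ad\theta)\wedge$. Then $\nabla^2=0$ and $\nabla=d+O(\lambda^{-1})$. Applying the Poincar\'e lemma to successive leading coefficients, we see that \emph{every $\nabla$-closed Laurent $k$-form with $k\ge1$ is $\nabla$-exact}. From $d\theta=-\theta^*c$ we get
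\begin{equation}\label{nab}
\begin{aligned}
\nabla(a\theta)&=da\wedge\theta+\theta^*\delta a,\\
\nabla(\theta^*\gamma)(P_1,P_2,P_3)&=\cyc\E_{P_1}(\gamma)(V_2,V_3)+\delta\gamma(V_1,V_2,V_3).
\end{aligned}
\end{equation}

For a Laurent $1$-form $\eta$, define the operator $\T_\eta$ by
\[
\theta\circ\T_\eta=(\Delta\eta)_-.
\]
Every operator arises in this way, because $\Delta$ is bijective. By Lemma~\ref{l:tor}(b), $\T_\eta=0$ exactly when $\eta=\beta+a\theta$ with polynomial $\beta$ and $a$. The Lie derivative of $\R$ along a sequence $Q$ is $(\mathcal L_Q\R)P=\{Q,\R P\}-\R\{Q,P\}$.

\begin{lemma}\label{l:FN}
We have $\theta\circ[\R,\T_\eta]_\FN=-(\Delta\nabla\eta)_-$. For a Laurent function $\xi$ we have $\T_{\nabla\xi}=\mathcal L_Q\R$, where $\theta(Q)=\xi_-$.
\end{lemma}

\begin{proof}
Put $\T=\T_\eta$. Adding $\beta+a\theta$ to $\eta$ changes neither side of the first formula, by \eqref{nab} and Lemma~\ref{l:tor}(b). So we may assume $\Delta\eta=\theta\circ\T$. Apply \eqref{star} to $\R+\varepsilon\T$ and $\theta+\varepsilon\eta$ modulo $\varepsilon^2$. The form $\beta$ in \eqref{star} is still $dq_0$, and the coefficient of $\varepsilon$ is
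\[
\theta\bigl([\R,\T]_\FN(P,S)\bigr)=\bigl(d(\theta_0\circ\T)-\Delta d\eta\bigr)(P,S)-[\theta(\T P),s_0]-[p_0,\theta(\T S)].
\]
The right-hand side equals $\bigl(d(\theta_0\circ\T)-\Delta\nabla\eta\bigr)(P,S)$. Taking negative parts gives the first formula.

For the second, $\nabla\xi_+=d\xi_+-(\ad\xi_+)\theta$ defines the zero operator, so we may assume $\xi=\theta(Q)$. The structure equation gives $\theta(\{Q,P\})=\E_QV-\nabla\xi(P)$. Since $\theta(\R P)=(\lambda V)_-$, we obtain
\[
\theta\bigl((\mathcal L_Q\R)P\bigr)=(\lambda\nabla\xi(P))_--\nabla\xi(\R P)=(\Delta\nabla\xi)_-(P).\qedhere
\]
\end{proof}

\begin{proposition}\label{p:H}
An operator $\T$ is compatible with $\R$ if and only if $\T=\T_\eta$, where $\nabla\eta=\theta^*\gamma$ and $\gamma$ is a polynomial in $\lambda$ whose coefficients are $2$-cocycles of $\g$. The map $\T\mapsto[\gamma]$ induces an isomorphism
\[
\{\T:[\R,\T]_\FN=0\}\big/\{\mathcal L_Q\R\}\ \cong\ H^2(\g)[\lambda].
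\]
\end{proposition}

\begin{proof}
By Lemmas~\ref{l:tor}(b) and~\ref{l:FN}, $\T_\eta$ is compatible with $\R$ if and only if
\begin{equation}\label{K2}
\nabla\eta=\omega+\alpha\wedge\theta+\theta^*\gamma
\end{equation}
with polynomial $\omega,\alpha,\gamma$. Assume this. The identity $\nabla^2\eta=0$ then has the shape considered in Lemma~\ref{l:sep}(b).

Its term free of the $V_i$ is $d\omega$. Hence $\omega=d\beta$ with $\beta$ polynomial, and replacing $\eta$ by $\eta-\beta$ makes $\omega=0$. Now the term linear in the $V_i$ is $d\alpha\wedge\theta$. Hence $\alpha=da$ with $a$ polynomial, and replacing $\eta$ by $\eta-a\theta$ makes $\alpha=0$. Neither replacement changes $\T_\eta$. Finally, \eqref{nab} and Lemma~\ref{l:sep}(b) give $d\gamma=0$ and $\delta\gamma=0$. This proves the first assertion.

The class of $\gamma$ is well defined. Indeed, suppose $\nabla(\beta+a\theta)=\theta^*\gamma$ with $\beta,a$ polynomial. By Lemma~\ref{l:sep}(a), $d\beta=0$, so $\beta=d\xi$ with $\xi$ polynomial. Subtracting $\nabla\xi$, we may assume $\beta=0$. Then \eqref{nab} gives $da=0$ and $\gamma=\delta a$.

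Every cocycle $\gamma$ occurs, since $\theta^*\gamma$ is $\nabla$-closed and hence exact. If $\gamma=\delta a$ with $da=0$, then $\eta-a\theta$ is $\nabla$-closed. So it equals some $\nabla\xi$, and $\T_\eta$ is a Lie derivative by Lemma~\ref{l:FN}. Conversely, Lie derivatives correspond to $\gamma=0$.
\end{proof}

We now specialize to $\R_1$. Write $\mathbf x=(x,x')$; for the equations \eqref{eqs}, $x'=(y,z,t)$. Here
\[
\theta=\frac{dq}{1-q_x},\qquad [v,w]=vw_x-v_xw.
\]
For a vector field $Y$ in the variables $x'$, with coefficients independent of $x$, put
\[
\gamma_Y(v,w)=v_xY(w)-w_xY(v).
\]
Since $\partial_x$ and $Y$ commute, $(\varepsilon\,\partial_x\wedge Y,\partial_x)$ is a Jacobi structure. So $[\cdot,\cdot]+\varepsilon\gamma_Y$ is a Lie bracket for every $\varepsilon$, and in particular $\gamma_Y$ is a cocycle.

The next lemma is a smooth analogue of Zusmanovich's computation for current algebras of the Witt algebra in positive characteristic \cite[Proposition 2.1]{Zus}, where the same type of cocycle appears. The proof uses the same reduction to Hochschild cohomology.

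\begin{lemma}\label{l:H2}
Every $2$-cocycle of this algebra is cohomologous to exactly one $\gamma_Y$.
\end{lemma}

\begin{proof}
Let $\delta\gamma=0$. For a differential operator $\varphi$ we have
\begin{equation}\label{d1}
\delta\varphi(1,w)=[\varphi(1),w]+\varphi_x(w),
\end{equation}
where $\varphi_x$ is obtained by differentiating the coefficients. The operator $\gamma(1,\cdot)$ has no term of order zero. Integrating its coefficients in $x$ and subtracting a coboundary, we may assume $\gamma(1,\cdot)=0$. Then $\delta\gamma(1,v,w)=0$ says that the coefficients of $\gamma$ do not depend on $x$.

Write $\gamma=\sum\gamma_k$, where each term of $\gamma_k$ contains $k$ derivatives in $x$ altogether. Each $\gamma_k$ is a cocycle with $\gamma_k(1,\cdot)=0$. The identity $\delta\gamma_k(x,v,w)=0$ reads $(1-k)\gamma_k=\delta(\gamma_k(x,\cdot))$. So we may assume $\gamma=\gamma_1$, that is,
\begin{equation}\label{G}
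\gamma(v,w)=G(v,w_x)-G(w,v_x),
\end{equation}
where $G$ is a bidifferential operator in $x'$ with $G(1,\cdot)=0$.

For functions $a,b,e$ of $x'$, the cocycle condition on the triples $(a,b,x^2e)$ and $(a,xb,xe)$ gives
\begin{gather}
G(a,be)+aG(b,e)=G(b,ae)+bG(a,e),\label{I}\\
G(ab,e)+eG(a,b)-G(ae,b)-bG(a,e)=a\bigl(G(b,e)-G(e,b)\bigr).\label{II}
\end{gather}
Setting $e=1$ in \eqref{II} shows that $Y=-G(\cdot,1)$ is a vector field. The cocycle $\gamma_Y$ has the form \eqref{G} with $G(a,b)=-Y(a)b$. After subtracting it, we have $G(\cdot,1)=0$. Setting $e=1$ in \eqref{I} now shows that $G$ is symmetric. Hence the left-hand side of \eqref{I} is symmetric in $a,b,e$, which says that $G$ is a Hochschild $2$-cocycle.

A differential Hochschild $2$-cocycle on the smooth functions of a manifold is the coboundary of a differential operator plus a bivector (the Hochschild--Kostant--Rosenberg--Vey theorem, see \cite{GR}). As $G$ is symmetric, the bivector is zero. Thus $G(a,b)=\varphi(a)b+a\varphi(b)-\varphi(ab)$ for an operator $\varphi$ in $x'$, and $\gamma=\delta\varphi$.

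For uniqueness, suppose $\gamma_Y=\delta\varphi$. Adding to $\varphi$ the cocycle $\ad h$ with $h_x=\varphi(1)$, we may assume $\varphi(1)=0$. Then $\varphi_x=0$ by \eqref{d1}. The part $\varphi_0$ of $\varphi$ without $x$-derivatives satisfies $\delta\varphi_0=\gamma_Y$. But $\delta\varphi_0$ has the form \eqref{G} with symmetric $G$. So $Y(a)b=Y(b)a$, and $Y=0$.
\end{proof}

\begin{proposition}\label{p:all}
An operator $\T$ is compatible with $\R_1$ if and only if
\begin{equation}\label{allT}
\T P=(\mathcal L_Q\R_1)P+(1-q_x)\Bigl(\log(1-q_x)\,Y(p_0)\Bigr)_-
\end{equation}
for some $Q\in\A^{\mathbb N}$ and some polynomial $Y=\sum Y_k\lambda^k$ whose coefficients are vector fields in $x'$. The polynomial $Y$ is determined by $\T$. Moreover, for every such $\T$ there is a formal series of operators $\R_1+\varepsilon\T+\varepsilon^2\T_2+\cdots$ with zero Nijenhuis torsion.
\end{proposition}

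\begin{proof}
Put $f=\log(1-q_x)$, a series in $\lambda^{-1}$. Direct differentiation gives $df+f_x\theta=-\theta_x$. Since $Y$ is a derivation of the bracket, applying it to the structure equation gives $\nabla(Y\theta)=0$. From $[V,fw]=Vf_xw+f[V,w]$ we obtain
\[
\nabla(f\,Y\theta)=(df+f_x\theta)\wedge Y\theta=-\theta_x\wedge Y\theta=-\theta^*\gamma_Y.
\]
Also $\Delta(f\,Y\theta)(P)=f\,Y(p_0)$, so the last term of \eqref{allT} is $\T_{fY\theta}P$. The first two assertions now follow from Proposition~\ref{p:H} and Lemma~\ref{l:H2}.

For the last assertion, write $\T=\T_\eta$ with $\eta=\nabla(\theta(Q))+f\,Y\theta$. Let $c_\varepsilon=[\cdot,\cdot]+\varepsilon\gamma_Y$, which is a Lie bracket. We look for Laurent forms $\eta_k$ such that $\vartheta=\theta+\varepsilon\eta+\varepsilon^2\eta_2+\cdots$ satisfies
\[
\Xi:=d\vartheta+\vartheta^*c_\varepsilon=0.
\]
This holds modulo $\varepsilon^2$. If $\Xi=\varepsilon^k\Xi_k+O(\varepsilon^{k+1})$, the Bianchi identity for $c_\varepsilon$ gives $\nabla\Xi_k=0$. So $\Xi_k$ is $\nabla$-exact and is removed by a choice of $\eta_k$.

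The map $P\mapsto\vartheta(P)_-$ is invertible as a series in $\varepsilon$. Define $\R_\varepsilon$ by $(\vartheta\circ\R_\varepsilon)_-=(\lambda\vartheta)_-$. Then $\R_\varepsilon=\R_1+\varepsilon\T_\eta+O(\varepsilon^2)$. Let $\Delta_\varepsilon$ be the map $\Delta$ of $\R_\varepsilon$. The form $\beta=\Delta_\varepsilon\vartheta$ is polynomial in each order of $\varepsilon$, and so is $\Delta_\varepsilon d\vartheta=-\beta^*c_\varepsilon$. By \eqref{star}, $(\vartheta\circ N_{\R_\varepsilon})_-=0$. Hence $N_{\R_\varepsilon}=0$.
\end{proof}

The operators considered in \cite{Voj} commute with $\R_1$. In this class the answer is simpler.

\begin{proposition}\label{p:comm}
An operator commutes with $\R_1$ and is compatible with it if and only if it is a finite sum $\sum h_k(x')\R_1^k$ with smooth functions $h_k$. All these operators are hereditary and pairwise compatible.
\end{proposition}

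\begin{proof}
Let $\T\R_1=\R_1\T$, and write $\theta_0\circ\T=\sum a_k\theta_k$ and $a=\sum a_k\lambda^k$. By \eqref{res}, $\theta\circ\T=(a\theta)_-$. Denote differentiation in $\lambda$ by a dot. Differentiating \eqref{res} and the structure equation gives $\Delta\dot\theta=-\theta$ and $\nabla\dot\theta=0$. Hence $\T=\T_{-a\dot\theta}$, and
\[
\nabla(a\dot\theta)(P,S)=\E_P(a)\dot W-\E_S(a)\dot V+Z(V,\dot W)-Z(W,\dot V),
\]
where $Z(v,w)=[v,aw]-a[v,w]$.

Compatibility means that this expression has the form of the right-hand side of \eqref{K2}. Take $V=v\lambda^{-i}$ and $W=w\lambda^{-j}$ with $v,w\in\g$. For all large $i,j$ we get
\[
iZ(w,v)-jZ(v,w)=\lambda\gamma(v,w),
\]
so $Z=0$ and $\gamma=0$. Now let $P$ be arbitrary and keep $W=w\lambda^{-j}$. Then $-j\E_P(a)w=\lambda\alpha(P)w$ for all large $j$, so $da=0$. Conversely, $Z=0$ and $da=0$ imply compatibility.

If $Z=0$, then $a[v,w]=[v,aw]=[av,w]$. Put $h=a(1)$. Then $h_x=[1,a(1)]=a[1,1]=0$, and $a(w_x)=a[1,w]=[h,w]=hw_x$. Every function is an $x$-derivative, so $a$ is multiplication by a polynomial $h=\sum h_k(x')\lambda^k$. Every such $h$ satisfies $Z=0$, and the corresponding operator is $\sum h_k\R_1^k$. This proves the first assertion.

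For any operator $\T$,
\[
N_\T(P,S)=\E_{\T P}(\T)S-\E_{\T S}(\T)P-\T\bigl(\E_P(\T)S-\E_S(\T)P\bigr).
\]
The entries of $\T=\sum h_k\R_1^k$ are functions of $x'$ and the $q_{j,x}$. So the only total derivative applied in this expression is $D_x$, and the $h_k$ behave as constants. A polynomial with constant coefficients in a Nijenhuis operator is again Nijenhuis \cite{KSM}, so $N_\T=0$. These operators form a vector space, and pairwise compatibility follows by polarization.
\end{proof}

\begin{remark}
The choices $h=t\lambda+z$ and $h=y\lambda^2+t\lambda+z$ give the second recursion operators of the 4D MAS equation and the 4D UHE. This recovers \cite[Propositions 4--6]{Voj}.
\end{remark}

\section{Conclusions}

We have shown that heredity of an infinite companion operator is equivalent to the structure equation \eqref{str}, and that the Lie bracket in this equation is a complete formal invariant. This extends the description of Nijenhuis companion matrices in \cite{BKM} to the infinite differential setting suggested in \cite{Voj}, and it solves the equivalence problem there. The operator $\R_1$ corresponds to the Jacobi structure $(0,\partial_x)$. Modulo Lie derivatives, the operators compatible with $\R_1$ correspond to the deformations $(\varepsilon\,\partial_x\wedge Y(\lambda),\partial_x)$ of this structure. When $x$ is the only independent variable, every compatible operator is a Lie derivative.

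Three limitations should be noted. The normal form is smooth and global under the hypothesis of Proposition~\ref{p:smooth}, but in general it is only formal, as Remark~\ref{r:formal} shows. Our classifications concern identities on the free jet space, so they do not cover operators whose torsion or bracket vanishes only modulo the equations of a particular covering. Finally, among the operators \eqref{allT} that do not commute with $\R_1$, we have not determined which are themselves hereditary.

\end{document}
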